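# An elementary proof of the Hatami–Molloy sharp threshold theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatami and Molloy proved sharp satisfiability thresholds for the $(d,k,t)$-model and for homomorphisms from a random graph or hypergraph to a fixed connected target. Both proofs rest on an adaptation of Friedgut's theorem on coarse thresholds. We prove both results in full by one elementary argument, with no general threshold theorem and no hypercontractivity. The idea is to expose only a subcritical fraction of the constraints and to average over the rest. The argument also bounds the scaling window by $O(n/\log n)$.

## 1. Introduction

Fix integers $d,k\ge2$, the domain $D=\{1,\dots,d\}$, and a family $\mathcal R$ of relations $R\subseteq D^k$. A *constraint* consists of a tuple $(x_1,\dots,x_k)$ of distinct variables from $[n]$ and a relation $R\in\mathcal R$. An assignment $\sigma\in D^n$ satisfies it if $(\sigma(x_1),\dots,\sigma(x_k))\in R$.

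In the random instance $\mathrm{CSP}(n,p)$, each $k$-set of variables is selected independently with probability $p$. Each selected set gets a uniformly random order and a uniformly random relation from $\mathcal R$. The model has a *sharp threshold* if there is $c(n)=\Theta(1)$ such that, for every $\varepsilon>0$, the instance is with high probability (whp) satisfiable at $p=(1-\varepsilon)c(n)n^{1-k}$ and whp unsatisfiable at $p=(1+\varepsilon)c(n)n^{1-k}$.

We consider two families of models.

* In the *$(d,k,t)$-model*, $\mathcal R$ consists of all relations that omit exactly $t$ tuples.
* In the *$H$-homomorphism problem*, $H$ is an undirected $k$-uniform hypergraph on $D$. The only member of $\mathcal R$ is the set of all orderings of edges of $H$. An edge may repeat vertices, and a *loop* is an edge $(a,\dots,a)$.

**Theorem 1** (Hatami and Molloy [9]).

(a) *For all $d,k\ge2$ and $1\le t<d^{k-1}$, the $(d,k,t)$-model has a sharp threshold.*

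(b) *Let $H$ be connected and loopless, with at least one edge. The $H$-homomorphism problem has a sharp threshold if and only if $k\ge3$, or $k=2$ and $H$ contains a triangle.*

These are the two sharp threshold theorems of [9]. That paper also gives a necessary condition for coarse thresholds with domain size three, which we do not treat.

### Previous work

Theorem 1 contains the sharp thresholds for $k$-SAT (Friedgut [6]) and for graph colouring (Achlioptas and Friedgut [1]). Hatami and Molloy deduce (a) and (b) separately from Friedgut's structure theorem [6]. They need a version of it for constraint satisfaction problems, which Hatami proved in a separate report.

More is now known for some Boolean models with $k\ge3$. Carenini [2] obtained windows of $O(n/\log n)$ for $k$-SAT, NAE-$k$-SAT and hypergraph 2-colouring, using the threshold theorem of Keevash, Lifshitz, Long and Minzer [10]. She then obtained a window of $O(n^{1/2+1/k})$ for $k$-SAT and proved the satisfiability conjecture [3]. OpenAI gave another proof [12] (see also [7]) and showed that the hitting time of unsatisfiability has linear variance [13]. Zakharov [14] extended the method of [12] to NAE-$k$-SAT and hypergraph 2-colouring.

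The proofs in [3, 12, 14] avoid Friedgut's theorem, and for their models they give narrower windows than ours. They do not cover larger domains or graph homomorphisms. I know of no earlier proof of Theorem 1, even for graph 3-colouring, that avoids a theorem of Friedgut–Bourgain type.

### What is new

We give one self-contained proof of both parts of Theorem 1. It replaces Friedgut's theorem, its adaptation, and the two deductions from it. The only result on random graphs that we quote is the probability of containing a triangle, which is needed for the easy direction of (b).

The proof also yields a quantitative statement. Let $C_1,C_2,\dots$ be independent uniformly random constraints, and let $\Phi_m=(C_1,\dots,C_m)$.

**Theorem 2.** *Consider any model for which Theorem 1 asserts a sharp threshold, and fix $\alpha>0$. If*
$$\Pr(\Phi_m\text{ is unsatisfiable})\ge\alpha\quad\text{and}\quad\Pr(\Phi_{m+w}\text{ is satisfiable})\ge\alpha,$$
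*then $w=O_\alpha(n/\log n)$.*

### The idea

Let $\Delta_i$ be the effect of deleting $C_i$ on a smoothed indicator of satisfiability. If the window has linear width, then $\sum_i\mathbb E\Delta_i=O(1)$, while the Efron–Stein inequality gives $\sum_i\mathbb E\Delta_i^2=\Omega(1)$. This would be a contradiction if $\Delta_i$ were always $o(1)$. But one constraint can have a large effect.

We therefore expose only a small constant fraction of the constraints and average $\Delta_i$ over the others. The lower bound loses only a constant factor (Section 2). The exposed constraints are subcritical, so $C_i$ lies in a small piece with at most one cycle, attached to the rest of the instance at places that are still random. Such a piece does essentially no more harm than $o(n)$ fresh constraints (Sections 3–5). So the averaged $\Delta_i$ is $o(1)$, apart from a negligible error.

Several ingredients are borrowed. Lemma 3 combines the Efron–Stein argument [4] with a standard convexity bound for noise stability (see [11] for background). The colourings in Lemma 4 and the use of stars in Lemma 6 are adapted from [9]. The satisfiability of unicyclic $(d,k,t)$-instances goes back to Gent et al. [8]. Replacing short constraints by many ordinary ones goes back to [6], and it is combined with Efron–Stein in [12, 14]. The new steps are the subcritical exposure and the replacement argument of Lemma 5, which works over any domain at polynomial cost.

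### Notation

We fix a model as in Theorem 2. Implied constants may depend on it, and $n$ is large. Paths, cycles and connectivity of an instance refer to its *incidence graph*, which joins each constraint to its variables.

Every assignment gives some value $a$ to at least $n/d$ variables, and some relation in $\mathcal R$ omits $(a,\dots,a)$. So every assignment violates $C_1$ with probability at least $1/(2d^k|\mathcal R|)$. By a union bound over the $d^n$ assignments, there is a constant integer $\lambda\ge1$ such that $\Phi_{\lambda n}$ is whp unsatisfiable.

Let $E=\bigcup_{R\in\mathcal R}R$ be the set of tuples allowed by some relation. Put
$$q=|E|\ge2,\qquad Q=qk|\mathcal R|,\qquad s=\frac1{24\lambda k^2},$$
$$L=\lceil n^{1/(8Q)}\rceil,\qquad h=(Q+1)\lceil n/L\rceil .$$
Thus $s$ is a small constant, $L$ is a small power of $n$, and $h=O(n/L)$.

## 2. Efron–Stein after partial exposure

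Let $X_1,\dots,X_m$ be independent random variables with finite ranges. Let $f$ be a function of them, with variance $v>0$. For each $i$, let $f_i$ be a function that does not depend on $X_i$, and put $\Delta_i=f_i-f$.

Let $I\subseteq[m]$ contain each index with probability $s$, independently of everything else. Write $\mathcal F_i$ for the information consisting of $I$ and the $X_j$ with $j\in I\cup\{i\}$.

**Lemma 3.** *If $\sum_i\mathbb E\Delta_i^2\le K$, then $v\le K$ and*
$$v\,s^{K/v}\le\sum_i\mathbb E\Big[\mathbb E[\Delta_i\mid\mathcal F_i]^2\Big].$$

*Proof.* Let $P_j$ denote averaging over $X_j$. The $P_j$ are commuting orthogonal projections in $L^2$. Hence $f$ is the orthogonal sum of the functions
$$f^A=\prod_{j\in A}(1-P_j)\prod_{j\notin A}P_j\,f,\qquad A\subseteq[m].$$
Put $a_A=\|f^A\|^2$, so that $v=\sum_{A\ne\emptyset}a_A$. Since $(1-P_i)f_i=0$, for every fixed set $J\ni i$ we have
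$$\sum_{A:\ i\in A\subseteq J}a_A=\big\|(1-P_i)\,\mathbb E[\Delta_i\mid X_J]\big\|^2\le\big\|\mathbb E[\Delta_i\mid X_J]\big\|^2 .$$
Taking $J=[m]$ and summing over $i$ gives $v\le\sum_A|A|a_A\le K$.

Now take $J=I\cup\{i\}$, average over $I$, and sum over $i$. The right side of the inequality in the lemma is then at least
$$\sum_A|A|s^{|A|-1}a_A\ \ge\ \sum_{A\ne\emptyset}s^{|A|}a_A\ \ge\ v\,s^{K/v}.$$
The last step is Jensen's inequality with weights $a_A/v$. ∎

## 3. Instances with at most one cycle

For $R\in\mathcal R$ and $a\in D$, let
$$R[a]=\{y\in D^{k-1}:(a,y)\in R\}.$$
This is what remains of a constraint when its first variable is set to $a$. For $e=(e_1,\dots,e_k)\in E$, the *$e$-links* are the relations $R[e_j]$ with $R\in\mathcal R$ and $j\in[k]$.

The *distance* between two variables is the least number of constraints on a path joining them.

**Lemma 4.** *Let $\Psi$ be a connected instance with at most one cycle. Call a variable far if it has distance at least $d$ from every variable on the cycle. (If there is no cycle, all variables are far.) For each $e\in E$, there is a solution $\tau$ of $\Psi$ such that $R[\tau(x)]$ contains an $e$-link for every far variable $x$ and every $R\in\mathcal R$.*

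*Proof.* If there is a cycle, let $x_1,\dots,x_g$ be its variables in order. Each constraint on the cycle contains two consecutive $x_j$, and $k-2$ further variables that lie in no other constraint on the cycle.

We first assign the variables of these constraints, or a single variable if there is no cycle. The remaining constraints can then be processed in an order in which each has exactly one previously assigned variable.

*The $(d,k,t)$-model.* Since $t<d^{k-1}$, any value of one variable of a constraint extends to a solution of that constraint. So only the cycle needs attention.

Call $(a,b)$ blocked if the constraint that closes the cycle has no solution with $x_1=a$ and $x_g=b$. Each blocked pair accounts for $d^{k-2}$ omitted tuples, so fewer than $d$ pairs are blocked. Give $x_1$ a value that is not the first entry of a blocked pair. Extend around the cycle and then outwards.

The condition on links holds for any solution. Indeed, the tuples omitted by $R[a]$ lie in some $Z\subseteq D^{k-1}$ of size exactly $t$. Then $R'=D^k\setminus(\{e_1\}\times Z)$ belongs to $\mathcal R$, and $R'[e_1]\subseteq R[a]$.

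*Homomorphisms, when $k\ge3$ or there is no cycle.* We colour the variables with $1,\dots,k$ so that each constraint sees all $k$ colours. To do so, properly 3-colour the cycle $x_1,\dots,x_g$ if there is one, and complete the constraints one at a time. Then give the value $e_j$ to every variable of colour $j$. This is a solution because $H$ is undirected, and it uses only the values $e_1,\dots,e_k$.

*Homomorphisms, when $k=2$ and there is a cycle.* Map the cycle homomorphically to a triangle of $H$. For each vertex $z$ of the triangle, choose an infinite walk $z=z_0,z_1,\dots$ in $H$ that follows a shortest path to $e_1$ and then alternates between $e_1$ and $e_2$. If a variable has distance $j$ from the cycle and its nearest cycle variable is mapped to $z$, map it to $z_j$. This is a solution, and every far variable receives $e_1$ or $e_2$. ∎

## 4. Replacing links by fresh constraints

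A collection of subsets of $D^n$ *kills* a set $S\subseteq D^n$ if no element of $S$ lies in all of them. We identify a constraint, or a link imposed on a $(k-1)$-tuple of variables, with the set of assignments that satisfy it.

**Lemma 5.** *Let $A_e$ ($e\in E$) be independent random subsets of $D^n$, and let $W=\bigcup_eA_e$. Suppose that for each $e$, the expected number of independent copies of $A_e$ needed to kill $S$ is at most $M$, where $M$ is an integer that is large in terms of $q$. Then $M^{q+4}$ independent copies of $W$ kill $S$ with probability at least $1-1/M$.*

*Proof.* For $T\subseteq S$, let $\varphi_e(T)$ be the expected number of copies of $A_e$ needed to kill $T$, and put $\varphi=\sum_e\varphi_e$. These functions are increasing in $T$ and vanish only at $T=\emptyset$.

Let $T\ne\emptyset$. Conditioning on the first copy gives $\varphi_e(T)=1+\mathbb E\varphi_e(T\cap A_e)$. So the drop $\varphi_e(T)-\varphi_e(T\cap A_e)$ lies in $[0,M]$ and has mean $1$. It is therefore at least $1/2$ with probability at least $1/(2M)$.

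By independence, with probability at least $(2M)^{-q}$ this happens for all $e$. In that case $T\cap W$ is a union of $q$ sets $T\cap A_e$, each with $\varphi(T\cap A_e)\le\varphi(T)-1/2$. A block of $(2M)^qM^2$ copies of $W$ contains such a copy except with probability at most $\exp(-M^2)$.

Let $\eta_j$ be the largest probability that $j$ blocks fail to kill $T$, over all $T\subseteq S$ with $\varphi(T)\le j/2$. Use the first block to split $T$, and the remaining blocks on all $q$ parts. A union bound gives
$$\eta_0=0,\qquad \eta_j\le\exp(-M^2)+q\,\eta_{j-1}.$$
Hence $\eta_j\le(q+1)^j\exp(-M^2)$. As $\varphi(S)\le qM$, we take $j=2qM$. For large $M$ this uses at most $M^{q+4}$ copies, and $\eta_j\le1/M$. ∎

**Lemma 6.** *Let $S\subseteq D^n$. Suppose that for every $e\in E$ there is a list of at most $L$ $e$-links (repeats allowed) which, imposed on independent uniform tuples from $[n]^{k-1}$, kills $S$ with probability at least $1/L$. Then $h$ independent random constraints kill $S$ with probability at least $1-1/L$.*

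*Proof.* For each pair $(j,R)\in[k]\times\mathcal R$, impose $R[e_j]$ on an independent uniform tuple. Let $A_e$ be the set of assignments that satisfy all these links.

By hypothesis, $L$ copies of $A_e$ kill $S$ with probability at least $1/L$. So Lemma 5 applies with $M=L^2$. Thus $N=L^{2q+8}$ copies of $W=\bigcup_eA_e$ kill $S$ with probability at least $1-L^{-2}$. Since $2q+8\le3Q$, we have $N\le\sqrt n$. It remains to find these copies among the $h$ constraints.

Split the constraints into $Q+1$ batches of size $\lceil n/L\rceil$: an initial batch, and one batch for each triple $(e,j,R)\in E\times[k]\times\mathcal R$. Call a constraint of the initial batch, with variables $(x_1,\dots,x_k)$, a *centre* if:

* it shares no variable with the rest of the initial batch; and
* each batch $(e,j,R)$ contains a constraint with relation $R$ and first variable $x_j$.

The first such constraint in batch $(e,j,R)$ is the centre's $(e,j,R)$-*spoke*.

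The first condition has probability $1-O(1/L)$. Each spoke exists with probability $\Omega(1/L)$, independently. So the number $Y$ of centres has mean $\Omega(n/L^{Q+1})=\Omega(n^{3/4})$. Changing one constraint changes $Y$ by $O(1)$, so $\operatorname{Var}Y=O(n)$ by the first assertion of Lemma 3. By Chebyshev's inequality, $Y\ge N$ with probability $1-O(n^{-1/2})$.

Take the first $N$ centres. Their spokes are distinct, and were chosen without looking at their last $k-1$ variables, which we call their *tails*. So the tails can be coupled to equal independent uniform tuples from $[n]^{k-1}$, with failure probability $O(N/n)=O(n^{-1/2})$.

For each centre and each $e$, impose $R[e_j]$ on the tail of its $(e,j,R)$-spoke, for all $j$ and $R$. This defines a copy of $A_e$. In this way the centres give $N$ independent copies of $W$.

Suppose $\sigma$ satisfies a centre and its spokes. Then $\sigma$ takes some value $e\in E$ on the centre, and so lies in the corresponding $A_e$. Hence the $h$ constraints kill $S$ whenever the $N$ copies of $W$ do. The total failure probability is at most $L^{-2}+O(n^{-1/2})\le1/L$. ∎

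## 5. The effect of one constraint

We begin with a standard count. Put $\pi_j=2^jj^{j-2}(k^2/n)^{j-1}$. For $j$ independent random constraints,
$$\Pr(\text{connected})\le\pi_j,\qquad\Pr(\text{connected, with more than one cycle})\le\pi_j\,(kj)^4/n^2.\tag{1}$$

To see this, treat the $kj$ entries as independent uniform variables, at the cost of a factor $2^j$. A connected instance has a spanning tree on its constraints ($j^{j-2}$ choices), and each tree edge is witnessed by a pair of equal entries ($k^2$ choices). These $j-1$ equations form a forest on the entries, so they hold with probability $n^{-(j-1)}$. If there is more than one cycle, the instance has at most $kj-j-1$ variables. The forest can then be extended by two more equations, each with at most $(kj)^2$ choices and probability $1/n$.

Now fix $i\le m\le\ell\le\lambda n$, and take $I\subseteq[m]$ and $\mathcal F_i$ as in Section 2, with $X_j=C_j$. Call a constraint $C_j$ of $\Phi_\ell$ *exposed* if $j\in I\cup\{i\}$, and *hidden* otherwise. The *depth* of a variable or constraint is the least number of hidden constraints on a path to it from $C_i$ in $\Phi_\ell$, endpoints included.

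Let $B$ be the instance formed by the constraints of depth at most $d+1$. Let $\mathcal B_{i,\ell}$ be the event that $B$ has more than $L$ constraints or more than one cycle.

**Lemma 7.** $\Pr(\mathcal B_{i,\ell})=O(n^{-2})$.

*Proof.* Fix a constant $a$. Call a set of constraints of $\Phi_\ell$ an *$a$-set* if it is connected, contains $C_i$, and has at most $a$ hidden members. A given set of $j$ indices has at most $a$ hidden members with probability at most $2^js^{j-1-a}$. Since $j^j\le3^jj!$, the expected number of $a$-sets of size $j$ is at most
$$\binom{\lambda n}{j-1}\pi_j\,2^js^{j-1-a}\le s^{-1-a}(12\lambda k^2s)^j=O_a(2^{-j}).$$
By (1), the probability that some $a$-set has more than one cycle is therefore
$$O_a\Big(\sum_j2^{-j}j^4n^{-2}\Big)=O_a(n^{-2}).$$

Suppose $B$ has more than one cycle. Take a shortest-path spanning tree of its incidence graph, rooted at $C_i$, where length counts hidden constraints. Take two edges outside this tree. The constraints on the four tree paths from $C_i$ to the ends of these edges form a $4(d+1)$-set with more than one cycle. So this case has probability $O(n^{-2})$.

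For the size, put $u=16Q$. Any $u$ constraints of $B$ lie in a common $u(d+1)$-set. Hence $\mathbb E|B|^u=O(\sum_jj^u2^{-j})=O(1)$. Markov's inequality gives $\Pr(|B|>L)=O(L^{-u})=O(n^{-2})$. ∎

The next statement says that, given $\mathcal F_i$, the constraint $C_i$ does essentially no more harm than $h$ fresh constraints.

**Proposition 8.**
$$\Pr\big(\Phi_\ell\text{ is unsatisfiable and }\Phi_{\ell+h}-C_i\text{ is satisfiable}\ \big|\ \mathcal F_i\big)\le\frac2L+\Pr(\mathcal B_{i,\ell}\mid\mathcal F_i).$$

*Proof.* **Step 1: cut out a piece around $C_i$.** Let $U_r$ be the set of variables of depth at most $r$. Let $G_r$ be the subgraph of the incidence graph of $\Phi_\ell$ induced by $U_r$ and the constraints that meet $U_r$. It is connected. Put $\rho=0$ if $G_0$ is a tree and $\rho=d$ otherwise, and let $U=U_\rho$.

The constraints with all their variables in $U$ form a connected instance $\Psi$ that contains $C_i$ and has variable set $U$. Call the other constraints that meet $U$ *crossing*. A crossing constraint is hidden, and its variables in $U$ have depth exactly $\rho$. (Otherwise all its variables would lie in $U$.)

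Call the piece *good* if $G_\rho$ has at most $L$ constraints and at most one cycle. This holds outside $\mathcal B_{i,\ell}$.

Suppose the piece is good. If $\rho=0$, then $G_\rho$ has no cycle. If $\rho=d$, its only cycle lies in $G_0$, and hence in $\Psi$. In both cases no crossing constraint lies on a cycle of $G_\rho$. Since $\Psi$ is connected, each crossing constraint therefore has exactly one variable in $U$.

This variable is far in $\Psi$: either there is no cycle, or it has depth $d$ while the cycle variables have depth $0$. As $\mathcal R$ is closed under permuting coordinates, we may write this variable first. The other $k-1$ variables form the *tail* of the constraint.

**Step 2: the tails are still random.** Let $\mathcal G$ reveal $I$, $U$ and all of $\Phi_\ell$, except for those entries of crossing constraints that lie outside $U$. This includes the information $\mathcal F_i$, and it determines whether the piece is good.

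Replacing the unrevealed entries by other variables outside $U$ does not change $G_0$, $\rho$ or $U$. The reason is that a path from $C_i$ can leave $\Psi$ only through a crossing constraint, and at that point it already contains at least $\rho+1$ hidden constraints.

Condition on a value of $\mathcal G$ for which the piece is good. By the preceding paragraph, the tails are independent, and uniform among tuples of distinct variables outside $U$. There are at most $L$ tails, and $|U|\le kL$. So the tails can be coupled to equal independent uniform tuples from $[n]^{k-1}$, with failure probability $O(L^2/n)\le1/L$.

**Step 3: replace the piece.** It suffices to bound the probability of the event in the proposition by $2/L$ under this conditioning. We may assume that $\Phi_\ell$ is unsatisfiable with conditional probability greater than $2/L$, since otherwise we are done.

Let $S\subseteq D^n$ be the set of assignments that satisfy all constraints of $\Phi_\ell$ disjoint from $U$. It is determined by $\mathcal G$.

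Fix $e\in E$, and take the solution $\tau$ of $\Psi$ given by Lemma 4. For each crossing constraint, with first variable $x$ and relation $R$, choose an $e$-link contained in $R[\tau(x)]$. These choices depend only on $\mathcal G$ and $e$. Impose each chosen link on the corresponding tail.

If some $\sigma\in S$ satisfies these links, then using $\tau$ on $U$ and $\sigma$ elsewhere satisfies $\Phi_\ell$. So the links kill $S$ with probability greater than $2/L$. On independent uniform tuples, they kill $S$ with probability at least $1/L$.

This holds for every $e$, so Lemma 6 applies. The constraints $C_{\ell+1},\dots,C_{\ell+h}$ are independent of $\mathcal G$, and thus kill $S$ with probability at least $1-1/L$. When they do, $\Phi_{\ell+h}-C_i$ is unsatisfiable, because $C_i$ was not used to define $S$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** By the choice of $\lambda$, we have $m+w\le\lambda n$. Put $K=\lambda n/w\ge1$. We must show that $K=\Omega_\alpha(\log n)$. Define
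$$f=\frac1w\sum_{\ell=m+1}^{m+w}\Pr(\Phi_\ell\text{ is satisfiable}\mid C_1,\dots,C_m).$$
Then $\mathbb Ef\ge\alpha$ and $\Pr(f=0)\ge\alpha$, so $\operatorname{Var}f\ge\alpha^3$.

For $i\le m$, define $f_i$ in the same way with $\Phi_\ell-C_i$ in place of $\Phi_\ell$. Then $\Delta_i=f_i-f$ lies in $[0,1]$. Since $\Phi_\ell-C_i$ is distributed as $\Phi_{\ell-1}$, the sum giving $\mathbb E\Delta_i$ telescopes, and $\mathbb E\Delta_i\le1/w$. Hence
$$\sum_i\mathbb E\Delta_i^2\le\sum_i\mathbb E\Delta_i\le K.$$

Put
$$\bar\Delta_i=\mathbb E[\Delta_i\mid\mathcal F_i]=\frac1w\sum_{\ell=m+1}^{m+w}\Pr\big(\Phi_\ell\text{ is unsatisfiable and }\Phi_\ell-C_i\text{ is satisfiable}\ \big|\ \mathcal F_i\big).$$
In every outcome, there are at most $h$ values of $\ell$ for which $\Phi_\ell-C_i$ is satisfiable and $\Phi_{\ell+h}-C_i$ is not. So Proposition 8 gives $\bar\Delta_i\le\delta+\beta_i$, where
$$\delta=\frac hw+\frac2L=O(K/L),\qquad\beta_i=\frac1w\sum_{\ell=m+1}^{m+w}\Pr(\mathcal B_{i,\ell}\mid\mathcal F_i).$$

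By Lemma 7, $\mathbb E\beta_i=O(n^{-2})$. Since $0\le\bar\Delta_i\le1$, we also have $\bar\Delta_i^2\le\delta\bar\Delta_i+\beta_i$. Lemma 3 now gives
$$\alpha^3s^{K/\alpha^3}\le\sum_i\mathbb E\bar\Delta_i^2\le\delta K+O(1/n)=O(K^2/L).$$
Taking logarithms, $\log L=O_\alpha(K)$. As $\log L=\Theta(\log n)$, the theorem follows. ∎

**Proof of Theorem 1.** Consider first a model for which a sharp threshold is asserted. By (1), the probability that some component of $\Phi_{\lfloor sn\rfloor}$ has more than one cycle is at most
$$\sum_j\frac{(sn)^j}{j!}\,\pi_j\,\frac{(kj)^4}{n^2}\le\frac1n\sum_j(6k^2s)^j(kj)^4=O(1/n).$$
So $\Phi_{\lfloor sn\rfloor}$ is whp satisfiable, by Lemma 4.

Let $m^*$ be the least $m$ for which $\Phi_m$ is unsatisfiable with probability at least $1/2$. Then $sn\le m^*\le\lambda n$. Fix $\varepsilon\in(0,1)$, and put
$$m_-=\lfloor(1-\varepsilon/2)m^*\rfloor,\qquad m_+=\lceil(1+\varepsilon/2)m^*\rceil.$$
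The intervals $[m_-,m^*-1]$ and $[m^*,m_+]$ have length $\Omega(n)$. Applying Theorem 2 to them, with $\alpha$ arbitrarily small, shows that $\Phi_{m_-}$ is whp satisfiable and $\Phi_{m_+}$ is whp unsatisfiable.

Let $\Phi'_m$ be $\Phi_m$ conditioned on its constraints having distinct variable sets. For $m=O(n)$, this event has probability $\prod_{j<m}\big(1-j/\binom nk\big)=\Omega(1)$. So $\Phi'_{m_-}$ is also whp satisfiable, and $\Phi'_{m_+}$ is whp unsatisfiable.

Conditioned on having $m$ constraints, $\mathrm{CSP}(n,p)$ is distributed as $\Phi'_m$, whose probability of being satisfiable is nonincreasing in $m$. Put
$$c(n)=m^*n^{k-1}\Big/\binom nk=\Theta(1).$$
At $p=(1\pm\varepsilon)c(n)n^{1-k}$, the number of constraints is binomial with mean $(1\pm\varepsilon)m^*$. It is whp below $m_-$ for the minus sign, and whp above $m_+$ for the plus sign. This proves (a) and the "if" part of (b).

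Finally, let $k=2$ and let $H$ be loopless and triangle-free. Then no graph containing a triangle is homomorphic to $H$. For every constant $a>0$, the random graph $G(n,a/n)$ contains a triangle with probability tending to $1-\exp(-a^3/6)>0$ [5]. So the instance is not whp satisfiable at any $p=\Theta(1/n)$, and there is no sharp threshold. ∎
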